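\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\uI}{u^{\mathrm{I}}}
\newcommand{\uII}{u^{\mathrm{II}}}
\begin{document}
\title{\bf\boldmath Summation and transformation formulas of type $A_n$\\
extending the $BC$ elliptic summation formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a terminating elliptic summation formula of type II on the root system $A_n$, for every $n$. It is the discrete form of Spiridonov's beta integral, which is the subject of conjectures of Spiridonov and Warnaar, and it extends Warnaar's summation formula of type $BC$ by one free parameter. We generalize it further to a summation over pairs of partitions, and to Bailey transformations for sums over one, two or three partitions.
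\end{abstract}

\section{Introduction}

Our first result is the following multiple elliptic summation formula of type $A_n$. To state it, we put $\theta(x)=\prod_{i\ge0}(1-p^ix)(1-p^{i+1}/x)$ for $|p|<1$, and
\[
(x)_k=\theta(x)\theta(qx)\cdots\theta(q^{k-1}x),\qquad (x)_{-k}=1/(q^{-k}x)_k\qquad(k=0,1,2,\ldots).
\]
We also write $(x,x')_k=(x)_k(x')_k$, and $|\mu|$ for the sum of the components of a vector $\mu$.

\begin{thm}\label{thm:main}
Let $n\ge1$ and $N\ge0$. Suppose that $a_1a_2a_3b_1b_2b_3\,t^{2n-2}=q$ and
\[
b_1a_3t^{n-1}=q^{-N}\quad(n\text{ odd}),\qquad b_1b_3t^{n-1}=q^{-N}\quad(n\text{ even}).
\]
Put $\xi_i=(b_1t^{i-1})^{(-1)^{i-1}}$ for $1\le i\le n$, and let $\xi_{n+1}=y$ be a free parameter. Then
\begin{align}
&\sum_{\mu}\ \prod_{1\le i<j\le n+1}
\frac{q^{\mu_j}\theta(q^{\mu_i-\mu_j}\xi_i/\xi_j)}{\theta(\xi_i/\xi_j)}
\frac{(t\xi_i\xi_j)_{\mu_i+\mu_j}}{(q\xi_i\xi_j/t)_{\mu_i+\mu_j}}
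\prod_{i=1}^{n+1}\prod_{k=1}^3\frac{(a_k\xi_i)_{\mu_i}}{(q\xi_i/b_k)_{\mu_i}}\nonumber\\
&\quad=Y_n\prod_{\substack{0\le j<n\\ j\ \mathrm{even}}}
\frac{(qt^{-j}/a_1b_2,\ qt^{-j}/a_2b_2)_N}{(qt^jb_1/b_2,\ qt^{j+2-2n}/a_1a_2b_1b_2)_N}
\prod_{\substack{0\le j<n\\ j\ \mathrm{odd}}}
\frac{(qt^{2n-2-j}b_1^2,\ qt^{-j}/a_1a_2)_N}{(qt^jb_1/a_1,\ qt^jb_1/a_2)_N},\label{A-sum}
\end{align}
where the sum is over all $\mu\in\Z^{n+1}$ with
\[
|\mu|=0,\qquad 0\le\mu_1\le-\mu_2\le\mu_3\le\cdots\le(-1)^{n-1}\mu_n\le N,
\]
and
\[
Y_n=\frac{(qt^{n-1}b_1/y,\ qt^{1-n}/a_1a_2b_1y)_N}{(q/a_1y,\ q/a_2y)_N}\quad(n\text{ odd}),\qquad
Y_n=\frac{(qt^{n-1}b_1y,\ qt^{-n}y/b_2)_N}{(qb_1y/t,\ qy/b_2)_N}\quad(n\text{ even}).
\]
\end{thm}

For $n=2r-1$ and the special value $y=1/b_1t^n$, this becomes the $BC_r$ summation formula
\begin{align}
&\sum_{N\ge\nu_1\ge\cdots\ge\nu_r\ge0}\ \prod_{i=1}^r\left((qs^{2i-2})^{\nu_i}\frac{\theta(q^{2\nu_i}x_i^2)}{\theta(x_i^2)}
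\prod_{k=1}^6\frac{(c_kx_i)_{\nu_i}}{(qx_i/c_k)_{\nu_i}}\right)\nonumber\\
&\hspace{70pt}\times\prod_{i<j}\prod_{\pm}\frac{\theta(q^{\nu_i\pm\nu_j}x_ix_j^{\pm1})}{\theta(x_ix_j^{\pm1})}
\frac{(sx_ix_j^{\pm1})_{\nu_i\pm\nu_j}}{(qx_ix_j^{\pm1}/s)_{\nu_i\pm\nu_j}}\nonumber\\
&\quad=\prod_{i=1}^r\frac{(qc_1^2s^{r+i-2})_N\prod_{2\le k<l\le4}(qs^{1-i}/c_kc_l)_N}
{(qs^{2-r-i}/c_1c_2c_3c_4)_N\prod_{k=2}^4(qs^{i-1}c_1/c_k)_N},\label{BC-sum}
\end{align}
where $x_i=c_1s^{r-i}$, $c_1\cdots c_6s^{2r-2}=q$ and $c_1c_6s^{r-1}=q^{-N}$ (see the end of Section \ref{S5}). Warnaar \cite{W} proposed \eqref{BC-sum} as a multiple version of the Frenkel--Turaev sum \cite{FT}. Its case $p=0$ is due to van Diejen and Spiridonov \cite{vDS}. There are proofs for general $p$ by Rosengren \cite{Ro01}, Rains \cite{Ra06}, Coskun--Gustafson \cite{CG} and Ito--Noumi \cite{IN}.

The sum \eqref{A-sum} is the discrete counterpart of the type II beta integral on $A_n$ of Gustafson \cite{Gu} and Spiridonov \cite{Sp}. Spiridonov and Warnaar \cite{SW} conjectured two such counterparts, one for each parity of $n$, and discovered their connection with sums of type $BC$; see also \cite{RW}. The conjectures of \cite{SW} are listed as open in \cite{IN}, together with the elliptic Gustafson--Rakha sum. The latter has since been proved by Rosengren \cite{Ro17}, but we know of no earlier proof of the type II sums. Theorem \ref{thm:main} establishes them for both parities. Our normalization is adapted to \eqref{BC-sum}, and we have not compared it symbol by symbol with that of \cite{SW}.

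We go beyond \eqref{A-sum} in two directions. Theorem \ref{thm:sum} evaluates sums with one or two termination conditions, the latter being sums over pairs of partitions. Theorem \ref{thm:tr} is a Bailey transformation with eight parameters and up to three termination conditions. It contains the $BC_r$ Bailey transformation conjectured in \cite{W} and proved in \cite{CG,Ra06}.

Section \ref{S2} states these two theorems in the language of Jackson integrals. In Section \ref{S3} we construct $q$-difference operators of type $A_n$, and in Section \ref{S4} we deduce two-term relations from them. The summation formulas are proved in Section \ref{S5} and the transformation formula in Section \ref{S6}.

We follow \cite{IN} in treating the sum as a regularized Jackson integral and lowering $N$ by a two-term relation. The use of mutually adjoint difference operators and their braid relations is modelled on the $BC_n$ theory of Rains \cite{Ra06,Ra10,Ra18}, and so is the continuation argument by expansion in $p$. The integral analogue of Theorem \ref{thm:tr} belongs to the study of self-dual $SU(n+1)$ gauge theories \cite{CSST,SV}; derivations of these dualities are given in \cite{AMRZ} for $n=3$ and in \cite{GS} for all odd $n$. The present paper concerns finite sums, and no integral identity is used in the proofs.

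\section{Jackson integrals}\label{S2}

We assume $0<|p|,|q|<1$ and fix $h=q^{1/2}$. The elliptic gamma function
\[
\Gamma(x)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/x}{1-p^iq^jx}
\]
satisfies $\Gamma(qx)=\theta(x)\Gamma(x)$ and $\Gamma(x)\Gamma(pq/x)=1$. We shall also use $\theta(px)=\theta(1/x)=-\theta(x)/x$ and its consequences
\begin{equation}\label{elem}
(x)_k=(pq^{1-k}/x)_k,\qquad (px)_k=(-x)^{-k}q^{-\binom k2}(x)_k,\qquad
(x)_{-k}=\frac{(-q/x)^kq^{\binom k2}}{(q/x)_k}.
\end{equation}
We regularize $\Gamma$ by setting
\[
\gamma(x)=\Gamma(x)\quad(x\notin p^\Z q^\Z),\qquad \gamma(q^k)=(1)_k\quad(k\in\Z).
\]
Thus $\gamma(1)=1$, and $\gamma(q^k)=0$ exactly when $k>0$. The equation $\gamma(qx)=\theta(x)\gamma(x)$ holds on the whole domain of $\gamma$.

Let $u=(u_1,u_2,\ldots)$ be a tuple of parameters, each $u_k$ carrying a sign $\sigma_k=\pm1$. For $z=(z_1,\ldots,z_{n+1})$ we put $\Phi(u;z)=\Delta(z)\psi(u;z)$, where
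\[
\Delta(z)=\prod_{i<j}\frac{\gamma(tz_iz_j)\gamma(t/z_iz_j)}{\gamma(z_i/z_j)\gamma(z_j/z_i)},\qquad
\psi(u;z)=\prod_{i}\prod_k\gamma(u_kz_i^{\sigma_k}).
\]
A base point $\zeta$ defines the lattice $\Lambda_\zeta=\{q^\mu\zeta\mid\mu\in\Z^{n+1},\ |\mu|=0\}$, on which $Z=z_1\cdots z_{n+1}$ is constant. We call $(u,\zeta)$ {\em admissible} if no $\zeta_i/\zeta_j$ $(i\ne j)$ lies in $p^\Z q^\Z$, and $\Phi(u;z)$ is defined and finitely supported on $\Lambda_\zeta$. In that case the Jackson integral is
\[
J(u;\zeta)=\sum_{z\in\Lambda_\zeta}\Phi(u;z).
\]

\begin{df}{\rm
Suppose that $k\ne l$, $m\ge1$, $N\ge0$, $\sigma_k\sigma_l=(-1)^m$ and $t^{m-1}u_ku_l=q^{-N}$. The {\em chain} from $u_k$ to $u_l$, of length $m$ and level $N$, is the sequence
\[
\zeta_i=(t^{i-1}u_k)^{e_i},\qquad e_i=(-1)^i\sigma_k\qquad(i=1,\ldots,m).
\]
A {\em terminating base point} consists of chains of total length $n$, with pairwise disjoint pairs of ends, followed by a free coordinate $\zeta_{n+1}=y$.}
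\end{df}

Parameters are taken to be generic. By this we mean that, after the termination and balancing conditions have been solved, the remaining parameters and $p,q,t,y$ are multiplicatively independent. For $z=q^\mu\zeta$ and $\nu_i=e_i\mu_i$, the only arguments of $\Phi$ in $p^\Z q^\Z$ are then, for each chain,
\[
u_kz_1^{\sigma_k}=q^{-\nu_1},\qquad t(z_iz_{i+1})^{e_i}=q^{\nu_i-\nu_{i+1}}\quad(1\le i<m),\qquad u_lz_m^{\sigma_l}=q^{\nu_m-N}.
\]
Hence $(u,\zeta)$ is admissible, $\Phi(u;\zeta)\ne0$, and the support of $\Phi$ is given by $0\le\nu_1\le\cdots\le\nu_m\le N$ on each chain. The normalized Jackson integral is the finite elliptic hypergeometric series
\begin{equation}\label{S}
S(u;\zeta)=\frac{J(u;\zeta)}{\Phi(u;\zeta)}
=\sum_\mu\prod_{i<j}\frac{(t\zeta_i\zeta_j)_{\mu_i+\mu_j}(t/\zeta_i\zeta_j)_{-\mu_i-\mu_j}}
{(\zeta_i/\zeta_j)_{\mu_i-\mu_j}(\zeta_j/\zeta_i)_{\mu_j-\mu_i}}\prod_{i,k}(u_k\zeta_i^{\sigma_k})_{\sigma_k\mu_i},
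\end{equation}
with one partition for each chain. Identities for such series extend meromorphically to nongeneric parameters.

For indices $k,l$, possibly equal, we put
\[
E_{kl}=\{\,j\mid 0\le j<n,\ (-1)^{j+1}=\sigma_k\sigma_l\,\}.
\]
For a chain as above, any index $r$ and any function $f$, separating the cases $\sigma_r=\pm e_i$ gives
\begin{equation}\label{chain}
\prod_{i=1}^mf(\zeta_i^{\sigma_r})=\prod_{j\in E_{kr},\,j<m}f(t^ju_k)\prod_{j\in E_{lr},\,j<m}f(q^Nt^ju_l).
\end{equation}

\begin{thm}\label{thm:sum}
Let $u=(u_1,\ldots,u_6)$ have three signs of each kind, and let $u_1\cdots u_6t^{2n-2}=pq$. For every terminating base point $\zeta$ with one or two chains, $J(u;\zeta)$ is equal to
\[
R(u;Z)=\prod_{\substack{0<j\le n\\ j\ \mathrm{even}}}\gamma(t^j)\prod_{k<l}\prod_{j\in E_{kl}}\gamma(t^ju_ku_l)\prod_{(\sigma,I)}\gamma(B_{\sigma,I}),
\qquad B_{\sigma,I}=t^{(n+1-|I|)/2}Z^\sigma\prod_{k\in I}u_k.
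\]
Here $\sigma=\pm1$, and $I$ runs over the subsets of $\{k\mid\sigma_k=\sigma\}$ with $|I|\equiv n+1\pmod 2$.
\end{thm}

With $\Gamma$ in place of $\gamma$, the product $R$ is the value of Spiridonov's integral \cite{Sp}. Formula \eqref{tilde} below writes $R(u;Z)/\Phi(u;\zeta)$ as a finite product of theta functions.

To state the transformation, let $d\in\{0,\pm1,\pm2\}$ satisfy $d\equiv n+1\pmod2$. A quadruple $u=(u_1,\ldots,u_4)$ is {\em of type} $d$ if $\sigma_1+\cdots+\sigma_4=-2d$. It then has $2-\sigma d$ parameters of sign $\sigma$, and we put
\[
X_\sigma(u;Z)=t^{(n-1+\sigma d)/2}Z^\sigma\prod_{\sigma_k=\sigma}u_k,\qquad
G(u;Z)=\Gamma(X_+)\Gamma(X_-)\prod_{k<l}\prod_{j\in E_{kl}}\Gamma(t^ju_ku_l).
\]
Since $\sigma_1\sigma_2\sigma_3\sigma_4=(-1)^{n+1}$, the map $j\mapsto n-1-j$ sends $E_{kl}$ onto $E_{k'l'}$ when $\{k,l,k',l'\}=\{1,2,3,4\}$. The arguments of $G$ therefore fall into {\em complementary pairs} $\{t^ju_ku_l,\,t^{n-1-j}u_{k'}u_{l'}\}$ and $\{X_+,X_-\}$, each with product $t^{n-1}u_1u_2u_3u_4$.

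\begin{thm}\label{thm:tr}
Let $u=(\uI,\uII)$, where $\uI=(u_1,\ldots,u_4)$ is of type $d$, $\uII=(u_5,\ldots,u_8)$ is of type $-d$, and
\begin{equation}\label{bal}
t^{n-1}u_1u_2u_3u_4=pq\lambda^{-2},\qquad t^{n-1}u_5u_6u_7u_8=pq\lambda^2.
\end{equation}
Let $\zeta$ be a terminating base point with at most three chains, the $c$-th running from $u_c$ to $u_{9-c}$. Put $u'=(\lambda\uI,\lambda^{-1}\uII)$. Let $\zeta'$ consist of the corresponding chains for $u'$ and of the coordinate $y'$ determined by $Z'=\lambda^dZ$. Then
\begin{equation}\label{tr}
J(u;\zeta)=G(\uI;Z)\,G(\uII;Z)\,J(u';\zeta').
\end{equation}
\end{thm}

The case of one chain is written in terms of shifted factorials in Corollary \ref{cor:tr}.

\section{\boldmath Difference operators of type $A_n$}\label{S3}

In this section $z$ is a generic point, $Z=z_1\cdots z_{n+1}$, and $d$ is as above. For $\ep\in\{\pm1\}^{n+1}$ we define
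\[
A_\ep(z)=\frac{\prod_{i<j,\ \ep_i=\ep_j}\theta(tz_i^{\ep_i}z_j^{\ep_j})}{\prod_{i<j,\ \ep_i\ne\ep_j}\theta(z_i^{\ep_i}z_j^{\ep_j})},
\qquad (Df)(z)=\sum_{|\ep|=d}A_\ep(z)f(h^\ep z).
\]
For a quadruple $u$ of type $d$ with $t^{n-1}u_1u_2u_3u_4=pq^{1-K}$, we put
\[
\chi_K(u;Z)=(X_{\sigma_1})_K\prod_{k=2}^4\prod_{j\in E_{1k}}(t^ju_1u_k)_K .
\]
This product contains one member of each complementary pair, and by \eqref{elem} either member may be used. The substitution $(u,Z)\to(h^Ku,h^{Kd}Z)$ multiplies every argument of $G$ by $q^K$. Hence the reflection formula for $\Gamma$ gives
\begin{equation}\label{chiG}
\chi_K(u;Z)=G(u;Z)^{-1}=G(h^Ku;h^{Kd}Z).
\end{equation}

\begin{lem}\label{lem:key}
If $u$ is of type $d$ and $t^{n-1}u_1u_2u_3u_4=p$, then
\[
\sum_{|\ep|=d}A_\ep(z)\prod_{(i,k):\ \ep_i=\sigma_k}\theta(u_kz_i^{\sigma_k})=\chi_1(u;Z).
\]
Equivalently, $D\psi(hu;z)=\chi_1(u;Z)\psi(u;z)$.
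\end{lem}
{\bf Proof.}
Denote the sum by $F(z)$. In a term with $\ep_1=\sigma$ there are $(n+1+\sigma d)/2$ indices $i$ with $\ep_i=\sigma$, and $2-\sigma d$ parameters of sign $\sigma$. It follows that the shift $z_1^\sigma\to pz_1^\sigma$ multiplies this term by $-1/X_\sigma$. As $X_+X_-=p$, we have $\theta(X_+)=\theta(X_-)$, so every term has the quasi-periodicity of $\theta(X_+)$.

The function $F$ is symmetric and has at most simple poles, along $z_i/z_j\in p^\Z$. Symmetry excludes a pole along $z_i=z_j$, and quasi-periodicity then excludes the others. Thus $F/\theta(X_+)$ is elliptic in each variable with at most one simple pole, and so it is constant.

We find the constant by induction on $n\ge0$. For $n=0$ the single term is $\theta(X_d)$. For $n\ge1$, put $z_{n+1}=u_1^{-\sigma_1}$, which kills the terms with $\ep_{n+1}=\sigma_1$. In the other terms, the pair $(i,n+1)$ contributes $1/\theta(u_1z_i^{\sigma_1})$ if $\ep_i=\sigma_1$, and $\theta(tu_1z_i^{-\sigma_1})$ otherwise. Hence $F$ becomes $\prod_{\sigma_k=-\sigma_1}\theta(u_1u_k)$ times the sum of rank $n-1$ and type $d+\sigma_1$, in which $(u_1,\sigma_1)$ is replaced by $(tu_1,-\sigma_1)$. This replacement preserves $X_\pm$, and the extra product consists of the factors of $\chi_1$ with $j=0$.
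\hfill$\square$

\medskip
The rest of this section is needed only for Theorem \ref{thm:tr}. Let $M_k(w)$ denote multiplication by $\prod_{i=1}^{n+1}(h^{1-k}wz_i)_k$.

\begin{lem}\label{lem:D2}
The operator $D_2=M_1(w)^{-1}DM_2(w)DM_1(w)^{-1}$ does not depend on $w$.
\end{lem}
{\bf Proof.}
The term of $D_2f$ indexed by two sign vectors $\ep,\ep'$ is
\[
A_\ep(z)A_{\ep'}(h^\ep z)\prod_{i\in L}\frac{\theta(q^{\ep_i}wz_i)}{\theta(wz_i)}\,f(h^{\ep+\ep'}z),\qquad L=\{i\mid\ep_i'=-\ep_i\}.
\]
Fix $\ep+\ep'$. Since $|\ep|=|\ep'|$, the restriction of $\ep$ to $L$ runs over all sign vectors with sum zero. A pair $i\in L$, $j\notin L$ contributes $\theta(t(z_iz_j)^{\ep_j})/\theta((z_j/z_i)^{\ep_j})$, whatever $\ep_i$ is. It is therefore enough to prove that the function of $2k$ variables
\[
H_k(w)=\sum_{|\ep|=0}
\frac{\prod_{i<j,\ \ep_i=\ep_j}\theta(t(z_iz_j)^{\ep_i})\,\theta(q^{-1}t(z_iz_j)^{-\ep_i})}
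{\prod_{\ep_i=1,\ \ep_j=-1}\theta(z_i/z_j)\,\theta(z_j/qz_i)}
\prod_{i=1}^{2k}\frac{\theta(q^{\ep_i}wz_i)}{\theta(wz_i)}
\]
is independent of $w$. We use induction on $k$, starting from $H_0=1$.

Regard $g=\theta(wz_1)\theta(w'z_1)\bigl(H_k(w)-H_k(w')\bigr)$ as a function of $z_1$, the other variables being generic. A termwise computation gives
\begin{equation}\label{qp}
g(pz_1)=\frac{p}{ww'z_2^2\cdots z_{2k}^2}\,g(z_1).
\end{equation}
Since $H_k$ is symmetric, $g$ has no pole at $z_1=z_j$. A simple pole at $z_2=qz_1$ can come only from the terms with $\ep_1=1$, $\ep_2=-1$. At this point the $w$-factors for $i=1,2$ have product $1$. For $l>2$ and either value of $\ep_l$, the pairs $(1,l)$ and $(2,l)$ together contribute
\[
\frac{\theta(tz_1z_l)\theta(t/qz_1z_l)}{\theta(z_1/z_l)\theta(z_l/qz_1)}.
\]
So the residue of $H_k(w)$ is $H_{k-1}(w)$, in the variables $z_3,\ldots,z_{2k}$, times a factor independent of $w$. By induction this pole is absent from $H_k(w)-H_k(w')$. By symmetry and quasi-periodicity, $g$ is holomorphic on $\mathbb C^*$. The multiplier in \eqref{qp} is not in $p^\Z$, so all Laurent coefficients of $g$ vanish.
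\hfill$\square$

\begin{prop}\label{prop:DK}
There are operators $D_0=1$, $D_1=D$, $D_2,\ldots$, independent of $w$, such that for $K\ge1$
\begin{equation}\label{braid}
DM_K(w)D_{K-1}=M_{K-1}(w)D_KM_1(w),\qquad D_{K-1}M_K(w)D=M_1(w)D_KM_{K-1}(w).
\end{equation}
If $u$ is of type $d$ and $t^{n-1}u_1u_2u_3u_4=pq^{1-K}$, then
\begin{equation}\label{eigen}
D_K\psi(h^Ku;z)=\chi_K(u;Z)\psi(u;z).
\end{equation}
\end{prop}
{\bf Proof.}
The relations \eqref{braid} are trivial for $K=1$, and for $K=2$ they are Lemma \ref{lem:D2}. Assume them for some $K\ge2$, and put
\begin{align*}
P(w)&=M_K(w)^{-1}DM_{K+1}(w)D_KM_1(w)^{-1},\\
\overline P(w)&=M_1(w)^{-1}D_KM_{K+1}(w)DM_K(w)^{-1}.
\end{align*}
Let $g=h$ or $g=h^{-1}$. In $P(w)$, substitute for $D_K$ its expression from the second relation at $g^Kw$. Use $M_{K+1}(w)=M_K(w/g)M_1(g^Kw)$, and then the first relation at $w/g$. This gives
\begin{align*}
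P(w)&=M_K(w)^{-1}\,DM_K(w/g)D_{K-1}\,M_K(g^Kw)D\,\bigl(M_{K-1}(g^Kw)M_1(w)\bigr)^{-1}\\
&=M_K(w)^{-1}M_{K-1}(w/g)\,D_K\,M_1(w/g)M_K(g^Kw)\,D\,M_K(g^{K-1}w)^{-1}\\
&=\overline P(g^{K-1}w).
\end{align*}
The two choices of $g$ show that $P(q^{K-1}w)=P(w)$. We also have $P(pw)=P(w)$, because $M_k(pw)=((-w)^{n+1}Z)^{-k}M_k(w)$ and $D_kZ=h^{kd}ZD_k$. The coefficients of $P(w)$ are thus elliptic functions of $w$ with a further period of infinite order, and hence constant in $w$. Setting $D_{K+1}=P=\overline P$ completes the induction for \eqref{braid}.

Next assume \eqref{eigen} for $K$, and let $t^{n-1}u_1u_2u_3u_4=pq^{-K}$. Take $w=h^{K-1}u_1$ if $\sigma_1=1$, and $w=p/(h^{K-1}u_1)$ if $\sigma_1=-1$. In both cases $M_k(w)=\prod_i(h^{K-k}u_1z_i^{\sigma_1})_k$. With $v=(u_1/h,hu_2,hu_3,hu_4)$ and $v'=(q^Ku_1,u_2,u_3,u_4)$, we have
\begin{gather*}
M_1(w)^{-1}\psi(h^{K+1}u;z)=\psi(h^Kv;z),\qquad M_{K+1}(w)\psi(v;z)=\psi(hv';z),\\
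M_K(w)^{-1}\psi(v';z)=\psi(u;z).
\end{gather*}
Therefore $P(w)\psi(h^{K+1}u;z)=\chi_K(v;h^dZ)\chi_1(v';Z)\psi(u;z)$. The arguments of $\chi_K(v;h^dZ)$ are those of $\chi_{K+1}(u;Z)$, and the arguments of $\chi_1(v';Z)$ are $q^K$ times these. This proves \eqref{eigen} for $K+1$.
\hfill$\square$

\section{Two-term relations}\label{S4}

We write $(D_Kf)(z)=\sum_{z'}D_K(z,z')f(z')$. Here $z'=h^\kappa z$, with
\[
\kappa\in\{-K,-K+2,\ldots,K\}^{n+1},\qquad|\kappa|=Kd.
\]
Taking $w$ generic in \eqref{braid}, we see that the coefficients are regular whenever no $z_i/z_j$ $(i\ne j)$ lies in $p^\Z q^\Z$. Moreover
\begin{equation}\label{psishift}
\psi(h^Ku;h^\kappa z)=\psi(u;z)\prod_{i,k}(u_kz_i^{\sigma_k})_{(K+\sigma_k\kappa_i)/2},
\end{equation}
with nonnegative subscripts. Thus \eqref{eigen} amounts to an identity of theta functions, and it remains true at such points when some arguments of $\psi$ lie in $q^\Z$.

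\begin{thm}\label{thm:two}
Let $u=(\uI,\uII)$ consist of quadruples of types $d$ and $-d$ satisfying \eqref{bal} with $\lambda=h^K$, $K\ge1$. Put $u'=(\lambda\uI,\lambda^{-1}\uII)$, and let $\zeta'=h^\kappa\zeta$ for some $\kappa\in(K+2\Z)^{n+1}$ with $|\kappa|=Kd$. If $(u,\zeta)$ and $(u',\zeta')$ are admissible, then
\begin{equation}\label{two}
\chi_K(\uI;Z)\,J(u;\zeta)=\chi_K(\lambda^{-1}\uII;\lambda^dZ)\,J(u';\zeta').
\end{equation}
\end{thm}
{\bf Proof.}
Let $D_K^*$ be the operator $D_K$ with $d$ replaced by $-d$. We claim that
\begin{equation}\label{adj}
\Delta(z)D_K(z,z')=\Delta(z')D_K^*(z',z).
\end{equation}
For $K=1$ this says $\Delta(z)A_\ep(z)=\Delta(h^\ep z)A_{-\ep}(h^\ep z)$. It follows pair by pair from
\[
\gamma(cx)\gamma(c/x)\theta(cx)=\gamma(qcx)\gamma(c/qx)\theta(c/qx),\qquad x=z_i^{\ep_i}z_j^{\ep_j},
\]
with $c=t$ if $\ep_i=\ep_j$, and $c=1$ otherwise. The correspondence \eqref{adj} reverses products and fixes multiplication operators. By induction it carries $D_K=M_{K-1}^{-1}DM_KD_{K-1}M_1^{-1}$, with $w$ generic, to $M_1^{-1}D_{K-1}^*M_KD^*M_{K-1}^{-1}$. This is $D_K^*$ by the second relation in \eqref{braid}, which proves the claim.

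Now consider
\[
\sum_{z\in\Lambda_\zeta}\ \sum_{z'\in\Lambda_{\zeta'}}\psi(\uII;z)\Delta(z)D_K(z,z')\psi(\lambda\uI;z').
\]
By \eqref{psishift} each term is a multiple of $\Phi(u;z)$, so the sum is finite. Summing first over $z'$ by \eqref{eigen} gives the left-hand side of \eqref{two}. Applying \eqref{adj} and summing first over $z$ gives the right-hand side.
\hfill$\square$

\medskip
In our applications the chain coordinates satisfy $\zeta_i'=\lambda^{e_i}\zeta_i$, and $Z'=\lambda^dZ$. Then $y'=\lambda^\eta y$, where $\eta=d-\sum_{i\le n}e_i$ is odd. So $\zeta'$ has the form required in Theorem \ref{thm:two}.

\section{Proof of the summation formulas}\label{S5}

We begin with the removal of a chain of level zero. Suppose that $(\zeta_1,\ldots,\zeta_m)$ is such a chain, from $u_k$ to $u_l$. Let $\hat\zeta$ consist of the other coordinates, and let $\hat Z$ be their product. Let $\hat u$ be obtained from $u$ by multiplying $u_k,u_l$ by $t^m$ and their signs by $(-1)^m$. Functions of $\hat u$ are taken in rank $n-m$. Since we may invert all coordinates and reverse all signs, it is enough to compute with $\sigma_k=-1$. In that case
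\begin{equation}\label{Zhat}
Z=t^{-m/2}\hat Z\quad(m\text{ even}),\qquad Z=t^{(m-1)/2}u_k\hat Z\quad(m\text{ odd}).
\end{equation}

\begin{lem}\label{lem:remove}
For any number of parameters, $\Phi(u;\zeta)=C(u)\Phi(\hat u;\hat\zeta)$, where
\[
C(u)=\prod_{\substack{-m<j\le m\\ j\ \mathrm{even}}}\gamma(t^j)\ \prod_{r\ne k,l}\ \prod_{s\in\{k,l\}}\ \prod_{j\in E_{rs},\,j<m}\gamma(t^ju_ru_s).
\]
\end{lem}
{\bf Proof.}
Let $x$ be a coordinate of $\hat\zeta$. The factors of $\Delta$ joining $x$ to the chain telescope:
\[
\prod_{i=1}^m\frac{\gamma(t^iu_kx^{e_i})\,\gamma(t^{2-i}u_k^{-1}x^{-e_i})}{\gamma(t^{i-1}u_kx^{-e_i})\,\gamma(t^{1-i}u_k^{-1}x^{e_i})}
=\frac{\gamma(t^mu_kx^{\sigma_l})\,\gamma(t^mu_lx^{\sigma_k})}{\gamma(u_kx^{\sigma_k})\,\gamma(u_lx^{\sigma_l})}.
\]
This changes $u$ into $\hat u$. By \eqref{chain}, the factors joining the chain to the $u_r$ with $r\ne k,l$ give the second product in $C(u)$.

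There remain the factors involving only the chain and its ends. Their arguments are powers of $t$ times $u_k^2$, $u_k^{-2}$ or $1$. Those of the first kind are
\[
\prod_{\substack{0\le i<j\le m\\ i+j\ \mathrm{even}}}\gamma(t^{i+j-1}u_k^2)\Big/\prod_{\substack{1\le i<j\le m\\ i+j\ \mathrm{odd}}}\gamma(t^{i+j-2}u_k^2),
\]
where $i=0$ accounts for the end $u_k$. They cancel under $(i,j)\mapsto(i+1,j)$. Those of the second kind cancel in the same way, since the reversed chain is the chain from $u_l$ to $u_k$.

For the third kind, two coordinates at odd distance $\delta$ give $\gamma(t^{1+\delta})\gamma(t^{1-\delta})$, and two at even distance $\delta$ give $1/\gamma(t^\delta)\gamma(t^{-\delta})$. There are $m-\delta$ such pairs. Each end gives $\gamma(t^{-j})$ for all even $j$ with $0\le j<m$. As $\gamma(1)=1$, the total is the first product in $C(u)$.
\hfill$\square$

\medskip\noindent
{\bf Proof of Theorem \ref{thm:sum}.}
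Suppose first that all levels are zero, so that $J(u;\zeta)=\Phi(u;\zeta)$. Removing a chain preserves the balancing condition and the number of signs of each kind. We check that $R(u;Z)=C(u)R(\hat u;\hat Z)$ by comparing four groups of factors.

(i) The pairs of parameters containing exactly one of $u_k,u_l$ give the second product in $C(u)$.

(ii) The pair $(k,l)$ and the first product in $R$ give $\gamma(t^j)$ for the even $j$ in $[1-m,n-m]$ and in $[1,n]$. For $\hat u$ the ranges are $[m+1,n]$ and $[1,n-m]$. The quotient is the first product in $C(u)$.

(iii) The pairs among the other four parameters leave the factors with $n-m\le j<n$, whose arguments are not in $p^\Z q^\Z$. These four parameters have product $pq\,t^{m+1-2n}$, and their signs have product $(-1)^{m+1}$. So the factors cancel in pairs by $\Gamma(x)\Gamma(pq/x)=1$, the exponent $j$ being matched with $2n-1-m-j$.

(iv) By \eqref{Zhat}, $B_{\sigma,I}(u;Z)=B_{\sigma,\hat I}(\hat u;\hat Z)$ under the following bijection. For $m$ even, $\hat I$ is the symmetric difference $I\triangle\{k,l\}$ if $\sigma=\sigma_k$ and $|I\cap\{k,l\}|\ne1$, and $\hat I=I$ otherwise. For $m$ odd, we delete the end of sign $\sigma$ if it belongs to $I$, and adjoin the other end if it does not.

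After all chains are removed we have $n=0$. The two factors of $R$ with $|I|=3$ then cancel by the balancing condition, and $R=\prod_k\gamma(u_ky^{\sigma_k})=\Phi$. With Lemma \ref{lem:remove}, this proves the theorem when all levels are zero.

We continue by induction on the sum of the levels. Number the parameters so that a chain of positive level runs from $u_1$ to $u_2$, and the other chain, if present, from $u_3$ to $u_4$. Choose $\tau=\pm1$ so that $d=-(\sigma_1+\sigma_2+\sigma_3+\tau)/2$ has the parity of $n+1$. Put
\[
x=p/(t^{n-1}u_1u_2u_3),\qquad \uI=(u_1,u_2,u_3,x),\qquad \uII=(u_4,u_5,u_6,pq/x),
\]
where $x$ has sign $\tau$ and $pq/x$ has sign $-\tau$. No $x\zeta_i^{\pm1}$ lies in $p^\Z q^\Z$. Indeed, either $u_3$ is unrelated to $\zeta$, or it starts a chain of length $m'$ and $x\in pq^\Z(t^{m'}u_3)^{-1}$. Hence the two new parameters cancel from $\Phi$, and Theorem \ref{thm:two} with $K=1$ gives
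\begin{equation}\label{rec}
\theta\bigl(X_{-\tau}(\uI;Z)\bigr)\prod_{\substack{k<l\le3\\ j\in E_{kl}}}\theta(t^ju_ku_l)\cdot J(u;\zeta)
=\theta\bigl(X_\tau(\uII;Z)/q\bigr)\prod_{\substack{4\le k<l\\ j\in E_{kl}}}\theta(t^ju_ku_l/q)\cdot J(u';\zeta').
\end{equation}
Here $u'=(hu_1,hu_2,hu_3,u_4/h,u_5/h,u_6/h)$ and $Z'=h^dZ$. The first level has dropped by one, the other is unchanged, and both coefficients are nonzero.

It remains to see that $R$ also satisfies \eqref{rec}. The factors $\gamma(t^ju_ku_l)$ produce the two products. Let $I_\sigma=\{k\le3\mid\sigma_k=\sigma\}$. Passing to $(u',Z')$ multiplies $B_{\sigma,I}$ by $h$ to the power
\[
\sigma d+|I_\sigma|-|I\triangle I_\sigma|.
\]
For $\sigma=-\tau$ we have $\sigma d+|I_\sigma|=2$ and $|I\triangle I_\sigma|\in\{0,2\}$. For $\sigma=\tau$ we have $\sigma d+|I_\sigma|=1$ and $|I\triangle I_\sigma|\in\{1,3\}$. So exactly two of the $B_{\sigma,I}$ change: $X_{-\tau}(\uI;Z)$ is multiplied by $q$, and $X_\tau(\uII;Z)$ by $q^{-1}$. They produce the other two theta functions in \eqref{rec}.
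\hfill$\square$

\medskip
Define $\tilde u$ by multiplying the final parameter of each chain of level $N$ by $q^N$, and restoring the balance with one parameter that is not an end. Then $\zeta$ is unchanged, all levels become zero, and $R(\tilde u;Z)=\Phi(\tilde u;\zeta)$. Consequently
\begin{equation}\label{tilde}
S(u;\zeta)=\frac{R(u;Z)}{R(\tilde u;Z)}\cdot\frac{\psi(\tilde u;\zeta)}{\psi(u;\zeta)},
\end{equation}
and both quotients are finite products of shifted factorials.

\medskip\noindent
{\bf Proof of Theorem \ref{thm:main}.}
Give the $a_k$ the sign $+1$ and the $b_k$ the sign $-1$. Take
\[
u=(b_1,a_1,a_2,b_2,pb_3,a_3)\quad(n\text{ odd}),\qquad u=(b_1,a_1,a_2,b_2,pa_3,b_3)\quad(n\text{ even}).
\]
Then $\xi$ is a terminating base point with one chain, from $u_1$ to $u_6$. Put $Q=\prod_i\xi_i^{\mu_i}q^{\mu_i^2/2}$. Using \eqref{elem} and $|\mu|=0$, we convert the summand of \eqref{S} into that of \eqref{A-sum}. The extra factors are $Q^{n-1}$ from the numerator of $\Delta$, $Q^{-n-1}$ from its denominator, $Q^3$ from the parameters of sign $-1$, and $Q^{-1}$ from the $p$ in $u_5$. Their product is $1$, so the left-hand side of \eqref{A-sum} is $S(u;\xi)$.

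Apply \eqref{tilde} with $\tilde u_5=q^{-N}u_5$ and $\tilde u_6=q^Nu_6$. By \eqref{chain}, the factors with arguments in $t^ju_1u_5q^\Z$ or $t^ju_1u_6q^\Z$ cancel, and we obtain
\[
S(u;\xi)=Y\,\frac{\prod_{j\in E_{66}}(q^Nt^ju_6^2)_N}{\prod_{j\in E_{56}}(t^ju_5u_6)_N}
\prod_{k=2}^4\frac{\prod_{j\in E_{k5}}(q^{-N}t^ju_ku_5)_N}{\prod_{j\in E_{k6}}(t^ju_ku_6)_N}.
\]
Here $Y$ collects the factors containing $y$, namely
\[
Y=\frac{(u_6y,\ q^{-N}b_2u_5/b_1y)_N}{(q^{-N}a_1y,\ q^{-N}a_2y)_N}\quad(n\text{ odd}),\qquad
Y=\frac{(u_6/y,\ q^{-N}a_1a_2u_5y/t)_N}{(t^nu_6/y,\ q^{-N}b_2/y)_N}\quad(n\text{ even}).
\]
Apply the first formula of \eqref{elem} to each factor not containing $u_5$. Then substitute $u_6=q^{-N}t^{1-n}/b_1$ and $u_5=pq^{N+1}t^{1-n}/a_1a_2b_2$, and replace $j$ by $n-1-j$ in the product over $k$. The result is the right-hand side of \eqref{A-sum} with every argument multiplied by $p$.

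These factors $p$ may be dropped by \eqref{elem}. Indeed, the numerator and the denominator have equally many factorials, and the quotient of the products of their arguments is $\prod_{j=0}^{n-1}t^{2n-2-4j}=1$.
\hfill$\square$

\medskip
We now recover \eqref{BC-sum}. Let $n=2r-1$ and $y=1/b_1t^n$. The summand of \eqref{A-sum} contains $(1)_{\mu_n+\mu_{n+1}}$, so a nonzero term has $\mu_{2i-1}+\mu_{2i}\le0$ for all $i\le r$. Since $|\mu|=0$, all these sums vanish. We may thus put $(z_{2i-1},z_{2i})=t^{-1/2}(w_i,w_i^{-1})$. Up to a constant, $\Phi$ becomes the elliptic Selberg density
\[
\prod_{i<j}\frac{\gamma(t^2w_i^{\pm1}w_j^{\pm1})}{\gamma(w_i^{\pm1}w_j^{\pm1})}
\prod_{i=1}^r\frac{\prod_k\gamma(t^{-\sigma_k/2}u_kw_i^{\pm1})}{\gamma(w_i^{\pm2})},
\]
where a product over all choices of signs is understood. Its shift ratios are the terms of \eqref{BC-sum} (cf.\ \cite{vDS}), with
\[
s=t^2,\qquad \nu_{r+1-i}=\mu_{2i-1},\qquad (c_1,\ldots,c_6)=t^{-1/2}(tb_1,a_1,a_2,tb_2,tb_3,a_3).
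\]
Also $Y_n=(qt^{2n-1}b_1^2,\,qt/a_1a_2)_N/(qt^nb_1/a_1,\,qt^nb_1/a_2)_N$, which turns the right-hand side of \eqref{A-sum} into that of \eqref{BC-sum}.

\section{Proof of the transformation formula}\label{S6}

Formula \eqref{tr} is equivalent to
\begin{equation}\label{Omega}
S(u;\zeta)=\Omega(u)\,S(u';\zeta'),\qquad \Omega(u)=G(\uI;Z)G(\uII;Z)\frac{\Phi(u';\zeta')}{\Phi(u;\zeta)}.
\end{equation}

\begin{lem}\label{lem:Omega}
If all levels are zero, then $\Omega(u)=1$.
\end{lem}
{\bf Proof.}
We show that removing a chain does not change $\Omega$. The removal preserves \eqref{bal} with the same $\lambda$. By \eqref{Zhat}, it also preserves $X_\pm$ for both quadruples, as well as the relation $Z'=\lambda^dZ$, with the new type in place of $d$.

In $C(u)/C(u')$, the factors joining $\uI$ to $\uII$ cancel. Every other argument $x=t^ju_ru_s$ contributes $\Gamma(x)/\Gamma(\lambda^{\pm2}x)=\Gamma(x)\Gamma(\bar x)$, where $\bar x$ is complementary to $x$. These are exactly the factors of $G(\uI;Z)G(\uII;Z)$ that disappear in rank $n-m$. So $\Omega$ is unchanged, by Lemma \ref{lem:remove}.

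We are reduced to $n=0$, where $d=\pm1$ and $y'=\lambda^dy$. Only two arguments differ between $\Phi(u;y)$ and $\Phi(u';y')$. They are $X_d(\uI;y)$ and $X_{-d}(\uII;y)$, which are multiplied by $\lambda^2$ and $\lambda^{-2}$ respectively. The reflection formula now gives $\Omega=1$.
\hfill$\square$

\medskip\noindent
{\bf Proof of Theorem \ref{thm:tr}.}
Define $\tilde u$ as in Section \ref{S5}, restoring the balance with $u_5$. This does not change $\lambda$, $\uI$, $\zeta$ or $\zeta'$. Since $\Omega(\tilde u)=1$, we have
\begin{equation}\label{Omega2}
\Omega(u)=\frac{G(\uII;Z)}{G(\tilde u^{\mathrm{II}};Z)}\cdot\frac{\psi(\tilde u;\zeta)}{\psi(u;\zeta)}\cdot\frac{\psi(u';\zeta')}{\psi(\tilde u';\zeta')},
\end{equation}
which is a finite product of theta functions and their reciprocals.

Solve \eqref{bal} for $u_4$ and $u_5$, and fix generic values of all free parameters except $p$ and $\lambda$. Every theta function in $S(u;\zeta)-\Omega(u)S(u';\zeta')$ is then of the form $\theta(x)$ or $\theta(px)=\theta(1/x)$, where $x$ is a Laurent monomial in $\lambda$ independent of $p$. This difference is therefore a power series in $p$ whose coefficients are rational functions of $\lambda$.

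Let $\lambda=h^K$ with $K\ge1$. Modulo powers of $p$, $h$ and $t$, each of $u_4,u_5$ is a monomial in three independent parameters. Hence both base points remain admissible, and no denominator vanishes. Theorem \ref{thm:two} and \eqref{chiG} give \eqref{tr} for generic $p$, and so the power series vanishes at $\lambda=h^K$. Its coefficients have infinitely many zeros, and therefore vanish identically.
\hfill$\square$

\begin{cor}\label{cor:tr}
In Theorem \ref{thm:tr}, suppose that there is one chain, of level $N$, and that $\sigma_1=-1$. Then $y'=\lambda^\eta y$, where $\eta=1$ for $d=1,2$ and $\eta=-1$ for $d=-1,0$, and
\[
S(u;\zeta)=W\prod_{k=5}^7\prod_{j\in E_{k8}}\frac{(\lambda^{-2}t^ju_ku_8)_N}{(t^ju_ku_8)_N}
\prod_{\substack{0\le j<n\\ j\ \mathrm{odd}}}\frac{(q^Nt^ju_8^2)_N}{(\lambda^{-2}q^Nt^ju_8^2)_N}\cdot S(u';\zeta').
\]
Here, with $X=X_{\sigma_8}(\uII;Z)$,
\[
W=\frac{(\lambda^{-2}X,\ u_8y^{\sigma_8})_N}{(X,\ \lambda^{-2}u_8y^{\sigma_8})_N}\quad(d=0,1),\qquad W=1\quad(d=-1,2).
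\]
\end{cor}
{\bf Proof.}
The quadruple $\uII$ has $2+\eta d\ge2$ parameters of sign $\eta$, so we may assume $\sigma_5=\eta$. Note that $\sigma_8=(-1)^d$ equals $-\eta$ exactly when $d=0,1$.

In the first quotient of \eqref{Omega2}, each argument $x$ containing $u_8$ but not $u_5$ contributes, together with its complement, $(q^{-N}\bar x)_N/(x)_N=(\lambda^{-2}x)_N/(x)_N$. This gives the factors with $k=6,7$, and those with $X$ when $d=0,1$. By \eqref{chain}, the second quotient is
\[
(u_8y^{\sigma_8})_N\prod_{j\in E_{88}}(q^Nt^ju_8^2)_N\Big/\prod_{j\in E_{58}}(t^ju_5u_8)_N
\]
times a function of $u_1u_5$, $u_1u_8$ and $u_5y^\eta$. These three quantities are the same for $(u',y')$, so that function cancels against the third quotient. What remains is the stated product.
\hfill$\square$

\medskip
For $n=2r-1$, $d=0$ and $y=1/u_1t^n$, we have $y'=1/u_1't^n$. Both series then collapse as at the end of Section \ref{S5}, and Corollary \ref{cor:tr} becomes the $BC_r$ Bailey transformation of \cite{CG,Ra06}.

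\end{document}
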